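\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide,enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\rm{(\arabic*)}}

\title[Dynamical Mordell--Lang at prime times]{On the dynamical Mordell--Lang problem at prime times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical Mordell--Lang conjecture, Noetherian spaces, clusters of primes}
\subjclass[2020]{37P55, 11B37, 11N36}

\begin{document}

\begin{abstract}
The dynamical Mordell--Lang conjecture predicts that an orbit which enters a subvariety at every prime time must also do so along whole arithmetic progressions. We prove this prediction for all rational self-maps, in every dimension and every characteristic. It follows that a Zariski dense orbit in an irreducible variety stays dense along the primes, and that no rational recurrence vanishes exactly at the primes. The proof puts translates of the set of return times in general position and then applies the Maynard--Tao sieve.
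\end{abstract}
\maketitle

\section{Introduction}

In \cite{GT}, Ghioca and Tucker propose a nonlinear analogue of the Skolem--Mahler--Lech theorem. Let $X$ be a \emph{variety} over a field $K$, by which we mean a scheme of finite type over $K$. Let $\Phi$ be a rational self-map of $X$, and let $x\in X(K)$ be a point such that $\Phi$ is defined at each of the points
\[
x_0:=x,\qquad x_{n+1}:=\Phi(x_n).
\]
The set of \emph{return times} to a subset $Y\subseteq X$ is
\[
S(Y):=\{n\geqslant 0: x_n\in Y\}.
\]
The dynamical Mordell--Lang conjecture asserts that if $K$ has characteristic zero, $\Phi$ is a morphism, and $Y$ is closed, then $S(Y)$ is the union of a finite set and finitely many arithmetic progressions. It is known, among other cases, for \'etale maps \cite{Bell,BGTetale} and for polynomial self-maps of the affine plane over $\overline{\Q}$ \cite{XiePlane}; see \cite{XieSurvey} for a survey. For maps acting coordinatewise on a product of projective lines, Benedetto, Ghioca, Kurlberg, and Tucker \cite{BGKT} show that $S(Y)$ is extremely sparse unless $Y$ contains a periodic subvariety of positive dimension.

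For arbitrary rational maps, in any characteristic, Bell, Ghioca, and Tucker \cite{BGTNoeth} prove that $S(Y)$ is a finite union of arithmetic progressions together with a set of Banach density zero (see also \cite{Gignac,Petsche}). The primes have Banach density zero, so this leaves open whether an orbit can meet $Y$ at the prime times and at no others. Very structured sequences can detect the primes: Craig, van Ittersum, and Ono \cite{CvIO} give quasimodular forms whose $n$-th coefficient, for $n\geqslant 2$, is zero precisely when $n$ is prime. By Dirichlet's theorem, the conjecture predicts that orbits cannot behave in this way. We prove this prediction without any restriction on the map or on the field.

\begin{thm}\label{thm:main}
Suppose that $Y\subseteq X$ is closed. Then $x_p\in Y$ for all sufficiently large primes $p$ if and only if there is a $q\in\N$ such that $x_n\in Y$ for all sufficiently large $n$ coprime to $q$.
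\end{thm}

To our knowledge, this was not known even for polynomial self-maps of $\A^3$ over $\Q$. The method also gives the following. Recall that a set is \emph{constructible} if it is a finite union of sets of the form (closed)\,$\cap$\,(open).

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}
\item There is no constructible $Y\subseteq X$ for which $S(Y)$ differs from the set of primes by a finite set.
\item Suppose that $X$ is irreducible and that the orbit of $x$ is Zariski dense. Then, for $\gcd(a,m)=1$, the points $x_p$ with $p\equiv a\pmod m$ prime are Zariski dense in $X$.
\end{enumerate}
\end{cor}

\begin{rem}
Consider a sequence satisfying
\[
u_{n+r}=R(n,u_n,\dots,u_{n+r-1}),
\]
where $R$ is a rational function whose denominator does not vanish along the sequence. The vectors $(n,u_n,\dots,u_{n+r-1})$ form an orbit in $\A^{r+1}$. Hence, if $u_p=0$ for all large primes $p$, then $u_n=0$ for all large $n$ coprime to some $q$. Every $q$ occurs, as one sees by evaluating the $q$-th cyclotomic polynomial at $e^{2\pi i n/q}$.
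\end{rem}

We deduce Theorem \ref{thm:main} from a quantitative result which uses nothing about $X$ except its topology.

\begin{thm}\label{thm:count}
For every $d\geqslant 0$ there is a $k=k(d)\in\N$ with the following property. Let $X$ be a Noetherian topological space of dimension at most $d$ whose points are closed. Let $\Phi$ be a continuous map from a subspace $U\subseteq X$ to $X$, and let $x$ be a point whose orbit lies in $U$. Then there is a $q\in\N$ such that, for every closed $Y\subseteq X$, every positive multiple $m$ of $q$, and every $a$ coprime to $m$, one of the following holds.
\begin{enumerate}
\item We have $x_n\in Y$ for all sufficiently large $n\equiv a\pmod q$.
\item As $N\to\infty$, we have
\[
\#\{p\leqslant N: p\equiv a \ (\mathrm{mod}\ m),\ x_p\notin Y\}\gg \frac{N}{(\log N)^{k}}.
\]
\end{enumerate}
If $X$ is irreducible and the orbit is dense, then one may take $q=1$.
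\end{thm}

The implied constant may depend on everything except $N$. In this generality one has to lose a power of $\log N$ which grows with the dimension.

\begin{thm}\label{thm:sharp}
Let $d\geqslant 2$. There are $X$, $\Phi$, and $x$ as in Theorem \ref{thm:count}, with $X$ irreducible and the orbit dense, and a closed set $Y\neq X$, such that
\[
\#\{p\leqslant N: x_p\notin Y\}\ll N\left(\frac{\log\log N}{\log N}\right)^{d}.
\]
\end{thm}

For morphisms of varieties in characteristic zero, the conjecture predicts that all but finitely many primes $p\equiv a\pmod m$ are counted in Theorem \ref{thm:count} (2). We do not prove this, and for a general map we do not obtain a positive proportion of them. We do obtain almost all of them when the degrees of the iterates grow slowly. We say that a rational self-map $\Phi$ of $\A^r$ has \emph{polynomial degree growth} if, for some $c\geqslant 0$, the coordinates of $\Phi^n$ are quotients of polynomials of degree $O(n^c)$.

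\begin{thm}\label{thm:slow}
Suppose that $X=\A^r$, that $\Phi$ has polynomial degree growth, and that $Y$ is closed. Then there is a $\delta>0$, depending only on $r$ and $c$, such that $S(Y)$ is the union of finitely many arithmetic progressions and a set with $O(H^{1-\delta})$ elements in every interval of length $H\geqslant 1$.
\end{thm}

Our last result shows that, for a morphism, the behaviour at all prime times is decided by finitely many primes. These primes do not depend on the starting point, and for polynomial maps over $\Q$ they can be found by an algorithm.

\begin{thm}\label{thm:finite}
Suppose that $\Phi\colon X\to X$ is a morphism and that $Y$ is closed. There is a $B\in\N$ with the following property. If $L$ is an extension of $K$ and $x\in X(L)$ satisfies $x_p\in Y$ for all primes $p\leqslant B$, then $x_n\in Y$ for all $n>B$ coprime to $B!$, and in particular $x_p\in Y$ for all primes $p$. When $K=\Q$ and $X=\A^r$, such a $B$ can be computed from $\Phi$ and equations for $Y$.
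\end{thm}

The main step is to find translates of $S(Y)$ such that, in the relevant residue class, any $d$ of them have only finitely many points in common. The work of Maynard and Tao \cite{MaynardSmall,MaynardDense} shows that sufficiently many translates of the primes by an admissible tuple can never behave in this way. Lowering the dimension by intersecting with translates is a familiar idea. It drives the Noetherian induction in \cite{BGTNoeth} and the ``escape from subvarieties'' lemma of Eskin, Mozes, and Oh \cite{EMO}. Tao and Ziegler \cite{TZ} have previously used the Maynard--Tao sieve to study intersections of translates of the primes.

Section \ref{sec:prelims} reduces the problem to a topology on the non-negative integers and states the sieve result that we need. We construct the translates in Section \ref{sec:position}. Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main}, Corollary \ref{cor:main}, and Theorems \ref{thm:count} and \ref{thm:sharp}. Theorems \ref{thm:slow} and \ref{thm:finite} are proved in Sections \ref{sec:slow} and \ref{sec:finite}, respectively.

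\section{Preliminaries}\label{sec:prelims}

A topological space is \emph{Noetherian} if its closed sets satisfy the descending chain condition. Such a space has finitely many irreducible components. Its \emph{dimension} is the supremum of the lengths $e$ of chains $V_0\subsetneq\dots\subsetneq V_e$ of irreducible closed sets. Every subspace of a Noetherian space is Noetherian and has no larger dimension. We use two further facts about a non-empty subspace $E$ of a Noetherian space of finite dimension.
\begin{enumerate}[label=\rm{(N\arabic*)}]
\item If a closed set $F$ contains no irreducible component of $E$, then $E\cap F$ is empty or has smaller dimension than $E$. Indeed, every chain in $E\cap F$ can be extended by a component of $E$.
\item If points are closed and $\dim E=0$, then $E$ is finite, since each component of $E$ is a point.
\end{enumerate}

Put $\N_0:=\N\cup\{0\}$ and $\sigma(n):=n+1$. By a \emph{shift topology} we mean a Noetherian topology of finite dimension on $\N_0$ in which points are closed and $\sigma$ is continuous. If $F$ is closed and $h\in\N_0$, then
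\[
F-h:=\{n\in\N_0:n+h\in F\}
\]
is closed as well.

In the setting of Theorem \ref{thm:count}, suppose that the points $x_n$ are distinct. Identifying $n$ with $x_n$ and using the subspace topology on the orbit, we obtain a shift topology of dimension at most $d$. Its closed sets are the sets $S(Y)$ with $Y$ closed. This applies in particular to the space $X(K)$ of $K$-points of a variety with the Zariski topology.

Fix a shift topology. For $a\in\Z$ and $m\in\N$, the closure of
\[
\{n\geqslant N: n\equiv a \ (\mathrm{mod}\ m)\}
\]
decreases with $N$, so it is constant for large $N$. We denote this constant value by $Z(a,m)$. Thus a closed set contains $Z(a,m)$ if and only if it contains all sufficiently large $n\equiv a\pmod m$. The next lemma is a form of the standard fact that a map permutes the components of the closure of the tail of an orbit.

\begin{lem}\label{lem:period}
There is a $q\in\N$ such that, for every $a\in\Z$ and every positive multiple $m$ of $q$, the set $Z(a,q)$ is irreducible and
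\[
Z(a,m)=Z(a,q).
\]
If $\N_0$ is irreducible, then one may take $q=1$.
\end{lem}

\begin{proof}
For $E\subseteq\N_0$, let $E^+$ be the closure of $\sigma(E)$. By continuity, $E^+$ depends only on the closure of $E$, and it is irreducible if $E$ is. Put $Z:=Z(0,1)$. For all $a$ and $m$ we have
\begin{equation}\label{eq:tails}
Z(a,m)^+=Z(a+1,m),\qquad Z=\bigcup_{a\bmod m}Z(a,m).
\end{equation}
Let $q$ be the number of irreducible components of $Z$. Since $Z^+=Z$, the $q$ irreducible closed sets $C^+$, with $C$ a component, have union $Z$. Every component is therefore one of them, so $C\mapsto C^+$ permutes the components.

Choose $b\in Z$ and a component $C_0$ containing $b$. Put $C_{j+1}:=C_j^+$, and let $\ell$ be the length of this cycle. Then $b+j\in C_j$ for all $j\geqslant 0$, and hence
\[
Z(b+j,\ell)\subseteq C_j.
\]
By \eqref{eq:tails}, the sets $C_j$ cover $Z$, so $\ell=q$.

Now suppose that $q\mid m$. As $C_0$ is irreducible, \eqref{eq:tails} gives a $j\geqslant 0$ with
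\[
C_0\subseteq Z(b+j,m)\subseteq Z(b+j,q)\subseteq C_j.
\]
The outer sets are components of $Z$, so all four sets are equal. Applying $E\mapsto E^+$ repeatedly, we find that $Z(a,m)=Z(a,q)$ is a component of $Z$ for every $a$.

Finally, $\N_0$ is the union of $Z$ and a finite set, and finite sets are closed. If $\N_0$ is irreducible, this forces $Z=\N_0$ and $q=1$.
\end{proof}

A family of linear polynomials $L_1,\dots,L_k\in\Z[t]$ is \emph{admissible} if no prime divides $L_1(t)\cdots L_k(t)$ for every $t\in\Z$. We need the following counting form of the Maynard--Tao theorem.

\begin{thm}[Maynard]\label{thm:Maynard}
For every $d\in\N$ there is a $k\geqslant d$ with the following property. Let $m,b_1,\dots,b_k\in\N$, with the $b_i$ distinct, and suppose that the polynomials $L_i(t)=mt+b_i$ form an admissible family. Then, as $T\to\infty$,
\[
\#\{1\leqslant t\leqslant T: \text{at least $d$ of } L_1(t),\dots,L_k(t)\text{ are prime}\}\gg\frac{T}{(\log T)^k}.
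\]
\end{thm}

This is \cite[Theorem 3.1]{MaynardDense} applied to the set of all positive integers and the set of all primes. In this case the distribution hypothesis of that theorem follows from the Bombieri--Vinogradov theorem. One may take $k\leqslant e^{Cd}$ with an absolute constant $C$.

\section{Translates in general position}\label{sec:position}

Throughout this section we fix a shift topology of dimension at most $d$, and $q$ is as in Lemma \ref{lem:period}.

\begin{lem}\label{lem:position}
Suppose that $F$ is closed and does not contain $Z(a,q)$. Let $M$ be a positive multiple of $q$, and put $A:=\{n\in\N_0:n\equiv a\pmod q\}$. Then there are multiples $0<h_1<h_2<\cdots$ of $M$ such that, for every finite set $I\subseteq\N$, the set
\[
F_I:=A\cap\bigcap_{i\in I}(F-h_i)
\]
is empty or has dimension at most $d-|I|$. In particular, $F_I$ is finite when $|I|=d$ and empty when $|I|>d$.
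\end{lem}

\begin{proof}
We first show that a single translation moves any finite set $T\subseteq A$ off $F$. More precisely, we claim that there are arbitrarily large multiples $h$ of $M$ with
\begin{equation}\label{eq:escape}
t+h\notin F\qquad\text{for all }t\in T.
\end{equation}
To see this, we exchange the roles of $t$ and $h$. Let $t\in T$. The closed set $F-t$ cannot contain all large multiples of $q$, since $F$ would then contain all large $n\equiv a\pmod q$. Hence $F-t$ does not contain $Z(0,q)$. Because $Z(0,q)$ is irreducible, the closed set $\bigcup_{t\in T}(F-t)$ does not contain it either. By Lemma \ref{lem:period} we have $Z(0,q)=Z(0,M)$, so this union omits arbitrarily large multiples of $M$. This proves the claim.

We now choose the $h_j$ one at a time. The assertion holds for $I=\emptyset$, since $\dim A\leqslant d$. Suppose that $h_1,\dots,h_{j-1}$ have been chosen so that it holds for all $I\subseteq\{1,\dots,j-1\}$. Altogether, the corresponding sets $F_I$ have finitely many irreducible components. Let $T\subseteq A$ be a finite set containing a point of each of them. Choose a positive multiple $h_j$ of $M$, larger than the previous ones, which satisfies \eqref{eq:escape}.

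The closed set $F-h_j$ is disjoint from $T$, so it contains no component of any of these $F_I$. By (N1), the set
\[
F_{I\cup\{j\}}=F_I\cap(F-h_j)
\]
is empty or has dimension at most $d-|I|-1$. This completes the induction. The last sentence of the lemma follows from (N2).
\end{proof}

\begin{rem}
No element of $A$ lies in more than $d$ of the sets $F-h_1,\dots,F-h_j$. Hence $F\cap A$ has upper Banach density at most $d/j$ for every $j$. This recovers the density theorem of \cite{BGTNoeth} for the spaces considered here.
\end{rem}

\section{Proof of the main theorem}\label{sec:main}

We first combine Lemma \ref{lem:position} with the sieve. By (N2), a shift topology has positive dimension, so Theorem \ref{thm:Maynard} applies to any upper bound $d$ for that dimension.

\begin{lem}\label{lem:primes}
Fix a shift topology of dimension at most $d$. Let $q$ be as in Lemma \ref{lem:period} and $k$ as in Theorem \ref{thm:Maynard}. Suppose that $q\mid m$, that $\gcd(a,m)=1$, and that $F$ is a closed set which does not contain $Z(a,q)$. Then, as $N\to\infty$,
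\[
\#\{p\leqslant N: p\equiv a \ (\mathrm{mod}\ m),\ p\notin F\}\gg\frac{N}{(\log N)^k}.
\]
\end{lem}

\begin{proof}
We may assume that $1\leqslant a\leqslant m$. Apply Lemma \ref{lem:position} with $M:=m\cdot k!$, and put
\[
L_i(t):=mt+a+h_i\qquad(1\leqslant i\leqslant k).
\]
To check that this family is admissible, let $\ell$ be a prime. If $\ell\mid m$, then $L_i(t)\equiv a\not\equiv 0\pmod\ell$ for all $i$ and $t$. If $\ell\nmid m$ and $\ell\leqslant k$, then every $L_i$ is congruent to $mt+a$, so their product has exactly one root modulo $\ell$. If $\ell\nmid m$ and $\ell>k$, then the product has at most $k<\ell$ roots modulo $\ell$.

By Theorem \ref{thm:Maynard}, there are $\gg N/(\log N)^k$ integers $1\leqslant t\leqslant N/(2m)$ for which at least $d$ of the numbers $L_i(t)$ are prime. Suppose that, for such a $t$, all of these primes belong to $F$. Then $mt+a\in F_I$ for some $I\subseteq\{1,\dots,k\}$ with $|I|=d$. These sets $F_I$ are finite, so this happens for only $O(1)$ values of $t$.

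Each remaining $t$ gives a prime $p=L_i(t)\notin F$. It satisfies $p\equiv a\pmod m$, and $p\leqslant N$ once $N$ is large. A given prime arises from at most $k$ values of $t$, and the bound follows.
\end{proof}

We can now prove the results of the introduction which concern arbitrary maps.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $k(d)$ be given by Theorem \ref{thm:Maynard} for $d\geqslant 1$, and put $k(0):=1$.

Suppose first that the points $x_n$ are not all distinct. The orbit is then eventually periodic, and we let $q$ be its period. For large $n\equiv a\pmod q$, the point $x_n$ does not depend on $n$. If this point lies in $Y$, then (1) holds. Otherwise (2) follows from the prime number theorem for arithmetic progressions. If $X$ is irreducible and this finite orbit is dense, then $X$ is a single point, so $q=1$.

Suppose now that the $x_n$ are distinct. Give $\N_0$ the associated shift topology, and take $q$ from Lemma \ref{lem:period}. If the closed set $S(Y)$ contains $Z(a,q)$, then (1) holds. Otherwise Lemma \ref{lem:primes} gives (2). Finally, a dense subspace of an irreducible space is irreducible. So if $X$ is irreducible and the orbit is dense, Lemma \ref{lem:period} allows $q=1$.
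\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:count} to the space $X(K)$, with $m=q$. If $x_p\in Y$ for all large primes $p$, then (2) fails for every $a$ coprime to $q$. Hence (1) holds for each of these finitely many residue classes. The converse holds because all large primes are coprime to $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Suppose that such a $Y$ exists. The set of primes is not eventually periodic, so the $x_n$ are distinct. In the associated shift topology we may write
\[
S(Y)=\bigcup_{i=1}^{s}(G_i\cap O_i)
\]
with $G_i$ closed and $O_i$ open. Put $Z:=Z(1,q)$. The closure of $S(Y)\cap Z$ contains all large primes $p\equiv 1\pmod q$, so by Lemma \ref{lem:primes} it equals $Z$. As $Z$ is irreducible, one of the sets $G_i\cap O_i\cap Z$ is dense in $Z$. For this $i$ we have $Z\subseteq G_i$, and hence
\[
\emptyset\neq Z\cap O_i\subseteq S(Y).
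\]
Thus $Z\setminus O_i$ is a proper closed subset of $Z$ which contains all large composite $n\equiv 1\pmod q$. Choose a prime $\ell\nmid q$ and an integer $b$ with $b\equiv1\pmod q$ and $\ell\mid b$. Then $Z\setminus O_i$ contains $Z(b,q\ell)$. By Lemma \ref{lem:period} the latter set is $Z$, which is a contradiction.

(2) Let $Y$ be the Zariski closure of the points in question, and apply Theorem \ref{thm:count} with $q=1$. Alternative (2) fails, so $Y$ contains all but finitely many points of the orbit. Hence $X$ is the union of $Y$ and finitely many closed points. Since $X$ is irreducible and $Y$ is non-empty, we get $Y=X$.
\end{proof}

We next show that the loss in Theorem \ref{thm:count} is unavoidable.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $w(t):=\log\log(t+2)$. Let $F$ be the set of primes $p$ such that $[p,p+w(p)]$ contains fewer than $d$ primes. If $0\leqslant h_1<\dots<h_d$ and $n+h_i\in F$ for every $i$, then $w(n+h_1)<h_d-h_1$. Therefore
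\begin{equation}\label{eq:finite}
(F-h_1)\cap\dots\cap(F-h_d)\quad\text{is finite.}
\end{equation}

Let $\mathcal B$ consist of $\N_0$, its finite subsets, and all finite intersections of the sets $F-h$ with $h\geqslant0$. This family is closed under finite intersections. By \eqref{eq:finite}, an infinite member of $\mathcal B$ is contained in $F-h$ for at most $d-1$ values of $h$, and it is the intersection of these translates. Hence a strictly decreasing chain in $\mathcal B$ has at most $d$ infinite members. In particular, $\mathcal B$ satisfies the descending chain condition.

Call a set closed if it is a finite union of members of $\mathcal B$. We claim that closed sets also satisfy the descending chain condition. If not, choose a minimal $E\in\mathcal B$ which contains an infinite strictly decreasing chain of closed sets. The second term of the chain is a union $E_1\cup\dots\cup E_s$ with $E_i\in\mathcal B$ and $E_i\subsetneq E$. By minimality, the intersection of the chain with each $E_i$ stabilizes. Then so does the chain, which proves the claim.

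We thus obtain a Noetherian topology on $\N_0$ in which points are closed and $\sigma$ is continuous. Every irreducible closed set is a point or an infinite member of $\mathcal B$, so the dimension is at most $d$. Every closed set other than $\N_0$ has density zero, so $\N_0$ is irreducible. We take $X:=\N_0$, $\Phi:=\sigma$, $x:=0$, and $Y:=F$.

It remains to count the primes $p\leqslant N$ outside $F$. Put $w:=w(N)$, and let $N$ be so large that $w\geqslant d$. For each such $p$ there are integers $0=h_1<h_2<\dots<h_d\leqslant w$ with all $p+h_i$ prime. Fix one of these at most $w^{d-1}$ tuples. If $p>\sqrt N$, then $p$ avoids the $d$ distinct classes $-h_i$ modulo every prime $\ell$ with $w<\ell\leqslant\sqrt N$. By Brun's upper bound sieve \cite[Theorem 2.2]{HR} and Mertens' theorem, the number of integers up to $N$ which avoid these classes is
\[
\ll_d N\prod_{w<\ell\leqslant\sqrt N}\left(1-\frac d\ell\right)\ll_d N\left(\frac{\log w}{\log N}\right)^d.
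\]
We sum over the tuples and add the primes up to $\sqrt N$. Since $w^{d-1}(\log w)^d\ll_d w^d$, this gives the stated bound.
\end{proof}

\begin{rem}
Theorem \ref{thm:sharp} shows that $k(d)\geqslant d$. Under the Hardy--Littlewood prime tuples conjecture, Theorem \ref{thm:Maynard} holds with $k=d$, and then so does Theorem \ref{thm:count}.

The construction also shows that Theorem \ref{thm:count} requires bounded clusters of primes. Suppose that $p_{n+d-1}-p_n\to\infty$, where $p_n$ is the $n$-th prime. Then \eqref{eq:finite} would hold with $F$ the set of all primes, and the resulting topology would violate Theorem \ref{thm:count}.
\end{rem}

\section{Maps of polynomial degree growth}\label{sec:slow}

In this section we replace the sieve by B\'ezout's theorem. We use it in the following form. If $V\subseteq\A^r$ is irreducible and closed, and $f$ is a polynomial of degree at most $D$ which does not vanish identically on $V$, then the components of $V\cap\{f=0\}$ have total degree at most $D\deg V$.

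\begin{lem}\label{lem:slow}
Suppose that $K$ is algebraically closed, that $X=\A^r$, and that $\Phi$ has polynomial degree growth with exponent $c$. Let $g$ be a polynomial such that
\[
S:=\{n\geqslant0:g(x_n)=0\}
\]
contains no infinite arithmetic progression. Then, uniformly for $N\in\N_0$ and $H\in\N$,
\[
\#\big(S\cap[N,N+H)\big)\ll H^{1-\delta},\qquad \delta:=\big(r(c+1)+2\big)^{-r-1}.
\]
\end{lem}

\begin{proof}
Let $U_b$ be the open set of points to which $\Phi$ can be applied $b$ times in succession. It contains the orbit. Let $g_b$ be the numerator of $g\circ\Phi^b$ in lowest terms. Since $g\circ\Phi^b$ is regular on $U_b$, its denominator has no zero there. Hence $g_b$ and $g\circ\Phi^b$ have the same zeros in $U_b$. By hypothesis, the polynomials $g_b$ with $0\leqslant b<h$ have degree at most $D(h)$, where $1\leqslant D(h)\ll h^c$.

Let $\mathcal W$ be the family of irreducible closed subsets of $\A^r$ which meet the orbit. For $W\in\mathcal W$, the set $W\cap U_b$ is dense in $W$, and we let $W_b\in\mathcal W$ be the closure of $\Phi^b(W\cap U_b)$. This operation preserves inclusions, we have $(W_t)_b=W_{t+b}$, and $\dim W_b$ is non-increasing in $b$. Put
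\[
R(W):=\{b\geqslant0: g\text{ vanishes on }W_b\}=\{b\geqslant0:g_b\text{ vanishes on }W\}.
\]
If $x_n\in W$, then $n+R(W)\subseteq S$, so $R(W)$ contains no infinite arithmetic progression. Consequently,
\begin{equation}\label{eq:norepeat}
\text{if $W_s=W_{s'}$ with $s<s'$, then $R(W)$ has no element $b\geqslant s$.}
\end{equation}

For $0\leqslant e\leqslant r+1$ define
\[
\beta_e(H):=\max\big\{\#\big(R(W)\cap[0,H)\big): W\in\mathcal W,\ \dim W_{H-1}\geqslant e\big\},
\]
where the maximum of the empty set is $0$. Thus $\beta_{r+1}=0$. Taking $W=\{x_N\}$, we see that it suffices to bound $\beta_0(H)$.

Let $\nu(h)$ be the number of sets which occur as an irreducible component of
\[
V_I:=\{g_b=0\text{ for all }b\in I\}
\]
for some $I\subseteq\{0,\dots,h-1\}$. Every such component $W'$ is the end of a chain
\[
\A^r=V^{(0)}\supsetneq V^{(1)}\supsetneq\dots\supsetneq V^{(j)}=W',\qquad j\leqslant r,
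\]
in which $V^{(i+1)}$ is a component of $V^{(i)}\cap\{g_b=0\}$ for some $b<h$. Indeed, as long as $V^{(i)}\supsetneq W'$, some $g_b$ with $b\in I$ does not vanish on $V^{(i)}$, and we pass to a component containing $W'$. By B\'ezout's theorem, the sets which can occur as $V^{(j)}$ have total degree at most $(hD(h))^j$. Therefore
\begin{equation}\label{eq:nu}
\nu(h)\ll h^{r(c+1)}.
\end{equation}

We claim that, for $0\leqslant e\leqslant r$ and $1\leqslant h\leqslant H$,
\begin{equation}\label{eq:recursion}
\beta_e(H)\leqslant\frac Hh\,\beta_{e+1}(h)+h\big(\nu(h)+1\big).
\end{equation}
Let $W\in\mathcal W$ satisfy $\dim W_{H-1}\geqslant e$. Cut $[0,H)$ into blocks $[t,t+h)$, with $h\mid t$ and $t+h\leqslant H$, and a remainder of length less than $h$. Call a block \emph{heavy} if it contains more than $\beta_{e+1}(h)$ elements of $R(W)$. To prove \eqref{eq:recursion}, it is enough to show that there are at most $\nu(h)$ heavy blocks.

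For a heavy block $[t,t+h)$, put $I:=R(W_t)\cap[0,h)$, and choose a component $W'$ of $V_I$ which contains $W_t$. Then $W'\in\mathcal W$ and $I\subseteq R(W')$. Since $|I|>\beta_{e+1}(h)$, we have $\dim W'_{h-1}\leqslant e$. On the other hand, the irreducible set $W'_{h-1}$ contains $W_{t+h-1}$, whose dimension is at least $e$. Hence
\[
W'_{h-1}=W_{t+h-1}.
\]
If two heavy blocks starting at $t<t'$ gave the same $W'$, then we would have $W_{t+h-1}=W_{t'+h-1}$. This contradicts \eqref{eq:norepeat}, because the second block contains an element of $R(W)$. So distinct heavy blocks give distinct sets $W'$, and \eqref{eq:recursion} follows.

Put $\kappa:=r(c+1)+2$. Suppose that $\beta_{e+1}(h)\ll h^{1-\theta}$ for some $0<\theta\leqslant1$. Taking $h:=\lfloor H^{1/\kappa}\rfloor$ in \eqref{eq:recursion} and using \eqref{eq:nu}, we obtain
\[
\beta_e(H)\ll Hh^{-\theta}+h^{\kappa-1}\ll H^{1-\theta/\kappa}.
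\]
We start from $\beta_{r+1}=0$ with $\theta=1$. After $r+1$ steps we reach $\beta_0(H)\ll H^{1-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
We may assume that $K$ is algebraically closed. We may also assume that the $x_n$ are distinct, since otherwise $S(Y)$ is eventually periodic. Let $q$ be as in Lemma \ref{lem:period}, and let $0\leqslant a<q$. If $S(Y)$ contains all large $n\equiv a\pmod q$, then this residue class contributes an arithmetic progression and a finite set.

Otherwise, among finitely many equations for $Y$ there is a polynomial $g$ such that the closed set $F:=\{n:g(x_n)=0\}$ does not contain $Z(a,q)$. By Lemma \ref{lem:period}, the set $F$ then contains no infinite arithmetic progression inside the class $a\bmod q$. The map $\Phi^q$ has polynomial degree growth with the same exponent $c$. Lemma \ref{lem:slow}, applied to $\Phi^q$, the point $x_a$, and $g$, gives the required bound in this class.
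\end{proof}

\begin{rem}
When the degrees grow exponentially, the bound for $\nu(h)$ is exponential in $h$, and \eqref{eq:recursion} saves only an iterated logarithm. This is too weak to say anything about the primes, so it cannot replace the argument of Section \ref{sec:main}.
\end{rem}

\section{Finite checks at prime times}\label{sec:finite}

We finish by applying Theorem \ref{thm:main} to generic points, which makes its conclusion uniform in $x$.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Put $Y_n:=(\Phi^n)^{-1}(Y)$, and consider the closed subsets
\[
P_B:=\bigcap_{p\leqslant B}Y_p,\qquad Q_B:=\bigcap_{\substack{n>B\\ \gcd(n,B!)=1}}Y_n
\]
of the scheme $X$. Every $B$ with $P_B\subseteq Q_B$ has the required property. We show that this inclusion holds for all large $B$.

Since $X$ is Noetherian, $P_B$ equals $P:=\bigcap_pY_p$ for all large $B$. Let $\eta$ be the generic point of an irreducible component of $P$, and let $L$ be its residue field. Then $\eta$ defines a point of $X(L)$ whose orbit lies in $Y$ at every prime time. By Theorem \ref{thm:main}, applied over $L$, there are $q_\eta,n_\eta\in\N$ such that $\eta\in Y_n$ for all $n\geqslant n_\eta$ coprime to $q_\eta$. As $Y_n$ is closed, it then contains the whole component. There are finitely many components, so $P\subseteq Q_B$ as soon as $B$ exceeds every $q_\eta$ and every $n_\eta$.

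Now let $K=\Q$ and $X=\A^r$. It suffices to show that the inclusion $P_B\subseteq Q_B$ can be tested for a given $B$, because we can then try $B=1,2,\dots$ in turn. With $\Psi:=\Phi^{B!}$ we have
\[
Q_B=\bigcap_{\substack{B<a\leqslant B+B!\\ \gcd(a,B!)=1}}\ \bigcap_{j\geqslant0}(\Psi^j)^{-1}(Y_a).
\]
We compute the inner intersection by the usual ascending chain method (see, for example, \cite{BDSW}). Let $J_0$ be the ideal obtained by composing the equations of $Y$ with $\Phi^a$. Let $J_{j+1}$ be generated by $J_0$ and the polynomials $f\circ\Psi$ with $f\in J_j$. These ideals increase, so $J_{j+1}=J_j$ for some $j$, and the sequence is constant from then on. This ideal $J_j$ defines the inner intersection.

Equality of ideals and membership in the radical of an ideal can both be decided with Gr\"obner bases \cite[Chapters 2 and 4]{CLO}. We can therefore compute equations for $Q_B$ and test whether they vanish on $P_B$.
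\end{proof}

\end{document}
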